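# Minimal topological entropy of sequences of mapping classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masai related the topological entropy of a non-elementary random walk on a mapping class group to its drift in Teichmüller space. We prove an entropy formula for arbitrary sequences of mapping classes, with no randomness and no hyperbolicity assumption. The minimal entropy is the linear growth rate of the *diameter* of the orbit in Teichmüller space, and one fixed choice of a diffeomorphism in each mapping class attains the minimum for all sequences at once. For every integrable ergodic cocycle the minimum is the drift, and it is attained by a stationary process of homeomorphisms. The usual entropy requires a mild tameness condition on the representatives: we show that without one its infimum is always zero.

## 1. Introduction

Let $S=\mathbb H/\Pi$ be a closed oriented hyperbolic surface, with distance $d$, and let $X$ be the corresponding point of Teichmüller space. Let $\mathrm{Homeo}$ be the group of orientation-preserving homeomorphisms of $S$ with the uniform topology, and let $G$ be the mapping class group. With $d_{\mathcal T}$ the Teichmüller metric, put
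$$|g|=d_{\mathcal T}(X,gX),\qquad \operatorname{diam}F=\max_{g,g'\in F}|g^{-1}g'|\quad(F\subset G\text{ finite}).$$

A *path* is any sequence $\omega=(\omega_n)_{n\ge0}$ in $G$. A *realization* of $\omega$ is a sequence $w=(w_n)$ of homeomorphisms $w_n\in\omega_n$. Their *increments* are $g_n=\omega_{n-1}^{-1}\omega_n$ and $f_n=w_{n-1}^{-1}w_n$.

For a finite open cover $\mathcal A$, let $N_n(w,\mathcal A)$ be the least size of a subcover of $w_0\mathcal A\vee\dots\vee w_n\mathcal A$. The topological entropy of $w$ is
$$h(w)=\sup_{\mathcal A}\limsup_{n\to\infty}\frac1n\log N_n(w,\mathcal A).$$
This is the definition in [Ma]. It is the Kolyada–Snoha entropy [KS] of the nonautonomous system $f_1^{-1},f_2^{-1},\dots$

### 1.1. Previous results

By work of Thurston and Bers [FLP, Be], the entropy of a pseudo-Anosov map is minimal in its class and equals its Teichmüller translation length.

Masai [Ma, Theorem 1.1] considers random walks with independent, identically distributed increments, whose law has finite first moment and generates a non-elementary subgroup. His theorem states that almost surely $\inf_w h(w)$ equals the drift $L=\lim|\omega_n|/n$. The proof builds a realization along the Teichmüller geodesic tracked by the walk. As he points out, these realizations are not compatible with the shift.

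To my knowledge this remains the strongest statement of its kind. Related theorems compute other quantities. Karlsson [Ka] identifies $L$ with the growth rate of lengths of curves, for all integrable ergodic cocycles. Dahmani and Horbez [DH] identify it with the growth rate of the entropies of the individual classes $\omega_n$, for non-elementary random walks under moment assumptions; see also [BCK].

Masai's statement needs a correction.

**Proposition 1.** *Every path has a realization by diffeomorphisms with $h(w)=0$.*

Under his hypotheses $L>0$ [Ka, Corollary 4]. So the infimum cannot be taken over all realizations, as it is in [Ma, Definition 2.3]. The step that fails is the lower bound [Ma, Lemma 2.9], which needs some uniform continuity of the increments. His upper bound is not affected.

### 1.2. Lifted entropy and tame realizations

Let $W\subset\mathrm{Homeo}$ be finite and nonempty, and let $\varepsilon>0$.

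- $r(W,\varepsilon)$ is the least number of sets $E\subset S$ that cover $S$ and satisfy $\operatorname{diam}(u^{-1}E)\le\varepsilon$ for all $u\in W$.
- $\hat r(W,\varepsilon)$ is the least number of sets $E\subset\mathbb H$ whose projections cover $S$ and that satisfy $\operatorname{diam}(\tilde u^{-1}E)\le\varepsilon$ for all $u\in W$.

Here $\tilde u$ is a lift of $u$. The last condition is unchanged if we change the lift or translate $E$ by $\Pi$. Clearly $r\le\hat r$.

Put $W_n=\{w_0,\dots,w_n\}$. Then $N_n(w,\mathcal A)\le r(W_n,\varepsilon)$ if $\varepsilon$ is less than a Lebesgue number of $\mathcal A$. The reverse inequality holds if $\mathcal A$ has mesh at most $\varepsilon$. Hence
$$h(w)=\lim_{\varepsilon\to0}\limsup_n\frac1n\log r(W_n,\varepsilon).$$
Define the *lifted entropy* $\hat h(w)\ge h(w)$ by the same formula with $\hat r$ in place of $r$.

We measure the size of a homeomorphism by $m(f)=\hat r(\{\mathrm{id},f\},1)$. If $f^{-1}$ is $\Lambda$-Lipschitz, then $m(f)\le C\Lambda^2$.

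Call $w$ **tame** if for every $\eta>0$ there is a compact set $\mathcal K\subset\mathrm{Homeo}$ with
$$\limsup_n\frac1n\sum_{i\le n,\ f_i\notin\mathcal K}\bigl(1+\log m(f_i)\bigr)\le\eta. \tag{1}$$
This holds if the maps $f_i^{\pm1}$ are equicontinuous. It also holds almost surely if $(f_i)$ is stationary and ergodic with $\mathbb E\log m(f_1)<\infty$, by tightness of the law of $f_1$ and Birkhoff's theorem.

### 1.3. New results

The key result chooses representatives that are nearly optimal for all finite sets simultaneously.

**Theorem A.** *One can choose a diffeomorphism $s(g)\in g$ for each $g\in G$, with $s(1)=\mathrm{id}$, so that the following hold.*

*(a) For each $R$, the set $\{s(g)^{-1}s(g'):|g^{-1}g'|\le R\}$ has compact closure $\mathcal K_R$ in $\mathrm{Homeo}$.*

*(b) For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for every finite nonempty $F\subset G$,*
$$\hat r(s(F),\varepsilon)\le C_\varepsilon\,(\#F)^2\,e^{\operatorname{diam}F}.$$

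By Lemma 2 below, *any* set $W$ of representatives of $F$ has $\hat r(W,1)\ge c\,e^{\operatorname{diam}F}$. So (b) is optimal up to the polynomial factor. The map $s$ cannot be a homomorphism [MS], and (a) serves as a substitute.

For a path $\omega$, put
$$\Delta_n=\operatorname{diam}\{\omega_0,\dots,\omega_n\},\qquad \Delta(\omega)=\limsup_n\Delta_n/n,$$
and write $s(\omega)=(s(\omega_n))_n$.

**Theorem B.** *Let $\omega$ be any path.*

*(a) The minimum of $\hat h(w)$ over all realizations is $\Delta(\omega)$. It is attained by $s(\omega)$.*

*(b) The path has a tame realization if and only if*
$$\lim_{R\to\infty}\limsup_n\frac1n\sum_{i\le n,\ |g_i|>R}|g_i|=0. \tag{2}$$
*In that case $s(\omega)$ is tame, and*
$$\min_{w\text{ tame}}h(w)=h(s(\omega))=\Delta(\omega).$$

*(c) If $\sup_i|g_i|<\infty$, then for every sufficiently fine open cover $\mathcal A$ and all $n$,*
$$\Delta_n-C\le\log N_n(s(\omega),\mathcal A)\le\Delta_n+2\log(n+1)+C_{\mathcal A}.$$

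The diameter cannot be replaced by the displacement. Let $\varphi$ be pseudo-Anosov with dilatation $\lambda$. Let $\omega_n=\varphi^{k_n}$, where $k_n$ starts at $0$ and moves at unit speed between the turning points $1,-2,4,-8,\dots$ The point $(-2)^j$ is reached at time $3\cdot2^j-2$. So $\limsup|\omega_n|/n=\frac13\log\lambda$, while the minimal entropy is $\frac12\log\lambda$.

Now let $\theta$ be an ergodic automorphism of a standard probability space $(\Omega,\mathbb P)$. Let $\xi:\Omega\to G$ be measurable with $\mathbb E|\xi|<\infty$, and put
$$\omega_n(x)=\xi(x)\xi(\theta x)\cdots\xi(\theta^{n-1}x).$$
By Kingman's theorem, $|\omega_n|/n\to L:=\inf_k\mathbb E|\omega_k|/k$ almost surely.

An *integrable lift* of $\xi$ is a measurable map $f:\Omega\to\mathrm{Homeo}$ with $f(x)\in\xi(x)$ and $\mathbb E\log m(f)<\infty$. It gives shift-compatible realizations $w_n(x)=f(x)\cdots f(\theta^{n-1}x)$. The almost sure value $h(f)$ of $h(w(x))$ is the usual fibre entropy of the random dynamical system generated by $f^{-1}$.

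**Theorem C.** *For every such cocycle the following hold.*

*(a) Almost surely, $\min_{w\text{ tame}}h(w)=h(s(\omega))=L$. In particular, every integrable lift has $h(f)\ge L$.*

*(b) Over some ergodic extension of $(\Omega,\mathbb P,\theta)$, there is an integrable lift with $h(f)=L$.*

*(c) For the random walks considered by Masai, such a lift exists over the two-sided Bernoulli shift itself.*

Part (a) is the corrected form of Masai's theorem, with both independence and non-elementarity removed. Parts (b) and (c) give shift-compatible minimizers. Theorem B removes randomness altogether and, for bounded increments, has an error term $O(\log n)$ in place of $o(n)$.

The minimizers in Theorem C(b) and (c) are homeomorphisms; we claim no smoothness for them. We do not know whether the extension in (b) can always be avoided.

The lower bounds adapt the classical argument of Manning and Bowen [Man, Bo], as presented in [FLP, Exposé 10]. The main new ingredient is Theorem A. It starts from two standard facts: closed geodesics realize all intersection numbers simultaneously, and the cells of a planar arrangement can be counted by their corners.

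Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Lower bounds

Let $\ell(\gamma)$ be the length on $S$ of the geodesic homotopic to $\gamma$. Choi and Rafi [CR, Theorem B] showed that the Teichmüller and Lipschitz metrics differ by a bounded amount on the thick part. With Thurston's formula for the Lipschitz metric, this gives
$$\Bigl|\,|g|-\log\sup_\gamma\frac{\ell(g\gamma)}{\ell(\gamma)}\Bigr|\le C\qquad(g\in G), \tag{3}$$
where $\gamma$ runs over essential simple closed curves.

We also use the following standard facts.

- The sets $\{g:|g|\le R\}$ are finite, and each mapping class is open and closed in $\mathrm{Homeo}$.
- If $\mathcal K\subset\mathrm{Homeo}$ is compact, the lifts of its elements and of their inverses are uniformly equicontinuous on $\mathbb H$.
- There is $\kappa\ge1$ such that, for any $E,E'\subset\mathbb H$ of diameter at most $1$, at most $\kappa$ translates of $E$ under $\Pi$ meet $E'$.

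**Lemma 2.**

*(i) $\hat r(uW,\varepsilon)=\hat r(W,\varepsilon)$ for $u\in\mathrm{Homeo}$. Hence $\hat r(\{u,v\},1)=m(u^{-1}v)$ and $m(f^{-1})=m(f)$.*

*(ii) If $E\subset\mathbb H$ has diameter at most $1$, then $\tilde f^{-1}E$ is covered by $\kappa\,m(f)$ closed sets of diameter at most $1$. Moreover $m(ff')\le\kappa\,m(f)m(f')$.*

*(iii) If $f\in g$, then $m(f)\ge c\,e^{|g|}$.*

*(iv) $\hat r(\{u_1,\dots,u_k\},\varepsilon)$ is lower semicontinuous in $(u_1,\dots,u_k)$. In particular, $m$ is measurable.*

*Proof.* (i) Replace each set $E$ by $\tilde uE$.

(ii) Take closed sets $E_1,\dots,E_{m(f)}$ as in the definition of $m(f)$. Their translates cover $\mathbb H$, and at most $\kappa\,m(f)$ of these translates meet $E$. Applying $\tilde f^{-1}$ to them proves the first assertion. For the second, apply the first to $f'$ and each set $\tilde f^{-1}E_j$, and split $E_j$ accordingly.

(iii) Let $\gamma$ be a simple closed geodesic and $I\subset\mathbb H$ a fundamental segment of one of its lifts. Cut $I$ into $\lceil\ell(\gamma)\rceil\le C\ell(\gamma)$ pieces of length at most $1$. By (ii), the connected set $\tilde f^{-1}I$ is covered by at most $Cm(f)\ell(\gamma)$ closed sets of diameter at most $1$. Its endpoints are therefore at most $Cm(f)\ell(\gamma)$ apart. They differ by a deck transformation representing $g^{-1}\gamma$. Thus $\ell(g^{-1}\gamma)\le Cm(f)\ell(\gamma)$, and (3) applies.

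(iv) Suppose a sequence of tuples converges, and $\hat r\le p$ along it. Choose convergent lifts. For each tuple choose $p$ admissible closed sets, each meeting a fixed compact fundamental domain. These sets are uniformly bounded. Their Hausdorff limits along a subsequence are admissible for the limit tuple, and their projections still cover $S$. ∎

Apply (i) and (iii) to a pair of times realizing $\Delta_n$. For every realization of every path we obtain
$$\hat r(W_n,\varepsilon)\ge c\,e^{\Delta_n}\qquad(\varepsilon\le1). \tag{4}$$

**Lemma 3.** *For each compact $\mathcal K\subset\mathrm{Homeo}$ there is $\delta_{\mathcal K}\in(0,1]$ such that, for every realization $w$ and every $\delta\le\delta_{\mathcal K}$,*
$$\hat r(W_n,\delta)\le r(W_n,\delta)\prod_{1\le i\le n,\ f_i\notin\mathcal K}\kappa^2m(f_i).$$
*Consequently $h(w)=\hat h(w)$ whenever $w$ is tame.*

*Proof.* Fix $\varepsilon_0\le1$ with $3\varepsilon_0$ less than the systole of $S$. Choose $\delta_{\mathcal K}\le\varepsilon_0$ so that, for $f\in\mathcal K$, the map $\tilde f^{-1}$ sends sets of diameter at most $\delta_{\mathcal K}$ to sets of diameter at most $\varepsilon_0$.

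Let $E\subset S$ be nonempty, with $\operatorname{diam}(w_i^{-1}E)\le\delta$ for $0\le i\le n$. The preimage of $w_i^{-1}E$ in $\mathbb H$ is the disjoint union of the $\Pi$-translates of a set of diameter at most $\delta$. Call these translates the *sheets at time $i$*. Distinct sheets are more than $\varepsilon_0$ apart.

Let $\tilde E$ be the image under $\tilde w_0$ of one sheet at time $0$; it projects onto $E$. The *itinerary* of $z\in\tilde E$ is the sequence of sheets containing the points $\tilde w_i^{-1}z$.

Given the sheet at time $i-1$, there is at most one possible sheet at time $i$ if $f_i\in\mathcal K$. In every case there are at most $\kappa^2m(f_i)$ possibilities, by Lemma 2(ii). The points with a given itinerary form an admissible set for $\hat r(W_n,\delta)$. This proves the inequality.

If $\mathcal K$ satisfies (1), the inequality gives $\hat h(w)\le h(w)+(1+2\log\kappa)\eta$. Let $\eta\to0$. ∎

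## 3. Proof of Theorem A

### 3.1. Counting tiles

A *tiling* is a $\Pi$-invariant face-to-face tiling of $\mathbb H$ by compact convex polygons, with finitely many orbits of tiles. Write $\#P$ for the number of orbits. The *overlay* $P_1\vee\dots\vee P_k$ is the tiling by those intersections $T_1\cap\dots\cap T_k$, with $T_i\in P_i$, that have nonempty interior.

A *geodesic triangulation* is a simplicial triangulation of $S$ that lifts to a tiling by geodesic triangles. We identify it with its lift. The *mesh* of any triangulation of $S$ means the largest diameter of a lifted simplex.

In the hyperboloid model, a bijection between the vertices of two geodesic triangles extends to a linear map of $\mathbb R^3$. Radial projection then gives a homeomorphism between the triangles that takes geodesic segments to geodesic segments. This construction commutes with isometries, and its restriction to an edge depends only on the endpoints and their images. So an isomorphism between geodesic triangulations is realized by a *piecewise projective* homeomorphism, which takes geodesic subdivisions to geodesic subdivisions.

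**Lemma 4.** *For geodesic triangulations $K_1,\dots,K_k$,*
$$\#(K_1\vee\dots\vee K_k)\le6\sum_{i,j}\#(K_i\vee K_j).$$

*Proof.* Let $T=T_1\cap\dots\cap T_k$ be a tile and $v$ one of its vertices. The tile $T$ is the intersection of the $3k$ half-planes defining the $T_i$. Near $v$ it coincides with the intersection of two of them. So there are $i,j$, possibly equal, such that $T$ coincides near $v$ with $Q=T_i\cap T_j$. In particular $v$ is a vertex of $Q$.

Distinct tiles have disjoint interiors, so the data $(i,j,Q,v)$ determine $T$, and they do so $\Pi$-equivariantly. Finally, $Q$ has at most six vertices. ∎

**Lemma 5.** *There are a triangulation $M_0$ of $S$ and homeomorphisms $s_0(g)\in g$ such that each $K_0(g)=s_0(g)M_0$ is a geodesic triangulation and the following holds. If $K$ and $K'$ are geodesic triangulations subdividing $K_0(g)$ and $K_0(g')$ respectively, then*
$$\#(K\vee K')\le C\,\#K\,\#K'\,e^{|g^{-1}g'|}.$$

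*Proof.* Fix simple closed geodesics $\alpha,\beta$ that fill $S$. Let $\alpha_g,\beta_g$ be the geodesic representatives of $g\alpha,g\beta$. Their lifts cut $\mathbb H$ into convex polygons, which are compact because the pair fills. Call this tiling $P_g$.

A pair of non-isotopic simple closed curves in minimal position is determined, up to ambient isotopy, by the two isotopy classes [FM, Lemma 2.9]. So some homeomorphism in $g$ takes $(\alpha,\beta)$ to $(\alpha_g,\beta_g)$. A lift of it gives a combinatorial isomorphism $P_1\to P_g$, equivariant with respect to the induced automorphism of $\Pi$.

Subdivide each $P_g$ barycentrically, by geodesic segments and $\Pi$-invariantly. Realize the isomorphism piecewise projectively on these subdivisions. The resulting map descends to a homeomorphism $s_0(g)$ of $S$. It induces the same automorphism of $\Pi$, so it lies in $g$. Let $M_0$ be a geodesic triangulation refining the subdivision of $P_1$. Then $K_0(g)$ is geodesic and subdivides $P_g$.

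The orbits of tiles of $P_g\vee P_{g'}$ are the faces of the graph $\alpha_g\cup\beta_g\cup\alpha_{g'}\cup\beta_{g'}$ on $S$. This graph is a union of at most four distinct geodesics. Its valences are at most $8$, and its number of vertices is at most the sum of the pairwise intersection numbers. So its number of faces is at most a constant times that sum.

Each of these intersection numbers is either $i(\alpha,\beta)$ or of the form $i(\gamma,g^{-1}g'\gamma')$ with $\gamma,\gamma'\in\{\alpha,\beta\}$. By the collar lemma for $\gamma$, and by (3),
$$i(\gamma,g^{-1}g'\gamma')\le C\ell(g^{-1}g'\gamma')\le Ce^{|g^{-1}g'|}.$$
Hence $\#(P_g\vee P_{g'})\le Ce^{|g^{-1}g'|}$.

The group $\Pi$ acts freely on tiles. So a tile of $P_g$ contains at most $\#K$ triangles of $K$, and a tile of $P_{g'}$ contains at most $\#K'$ triangles of $K'$. Each tile of $P_g\vee P_{g'}$ therefore contains at most $\#K\,\#K'$ tiles of $K\vee K'$. ∎

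### 3.2. Obtaining equicontinuity

The maps $s_0(g)$ need not satisfy Theorem A(a), because their triangles can be extremely distorted. We correct them at successively finer scales, using only finitely many models at each scale. Two triangulations are considered equal if they have the same simplices as subsets of $S$.

**Lemma 6.** *Starting from $s_0,K_0$, one can construct homeomorphisms $s_k(g)\in g$ and geodesic triangulations $K_k(g)$ with the following properties. Put $M_k(g)=s_k(g)^{-1}K_k(g)$. For every $k\ge0$:*

1. *Only finitely many triangulations $M_k(g)$ occur as $g$ ranges over $G$.*
2. *$K_{k+1}(g)$ subdivides $K_k(g')$ whenever $|g^{-1}g'|\le k$.*
3. *$s_{k+1}(g)\sigma=s_k(g)\sigma$ for every simplex $\sigma$ of $M_k(g)$.*
4. *$M_{k+1}(g)$ has mesh at most $2^{-k}$ for all $g$. If $|g|\le k$, so does $K_{k+1}(g)$.*

*Proof.* Property 1 holds for $k=0$. Suppose that $s_k,K_k$ have been constructed. By property 1, $\#K_k(g)$ is bounded independently of $g$. By property 2 at the earlier stages, $K_k(g)$ subdivides $K_0(g)$.

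For each $g$, form the overlay of all $K_k(g')$ with $|g^{-1}g'|\le k$. The number of these $g'$ is finite and independent of $g$. By Lemmas 4 and 5, the overlay has a bounded number of orbits of tiles, and each tile has a bounded number of sides. Its geodesic barycentric subdivision $K'(g)$ is thus a geodesic triangulation whose size is bounded independently of $g$. It subdivides all these $K_k(g')$, including $K_k(g)$.

Call $g,g'\in G$ *equivalent* if both of the following hold:

- $M_k(g)=M_k(g')$;
- some simplicial isomorphism $K'(g)\to K'(g')$ takes the subcomplex $s_k(g)\sigma$ to $s_k(g')\sigma$, for every simplex $\sigma$ of $M_k(g)$.

There are finitely many classes. Indeed, a class is determined by one of finitely many triangulations $M$, together with an abstract complex of bounded size whose simplices are labelled by their carriers in $M$. Refine this partition of $G$ so that each $g$ with $|g|\le k$ is alone in its class. The partition is still finite.

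In each class choose an element $g_*$. Choose a geodesic subdivision $K''$ of $K'(g_*)$ so fine that both $K''$ and $s_k(g_*)^{-1}K''$ have mesh at most $2^{-k}$. For $g$ in the class, let $p_g$ be the piecewise projective realization of an isomorphism $K'(g_*)\to K'(g)$ as above, with $p_{g_*}=\mathrm{id}$. Set
$$K_{k+1}(g)=p_gK'',\qquad s_{k+1}(g)=p_g\,s_k(g_*).$$

Then $K_{k+1}(g)$ is a geodesic subdivision of $K'(g)$, which gives property 2. The triangulation $M_{k+1}(g)=s_k(g_*)^{-1}K''$ depends only on the class, which gives property 1 for $k+1$. Property 4 follows from the choice of $K''$, since $g=g_*$ when $|g|\le k$. Property 3 follows from the choice of $p_g$.

Finally, $s_k(g)^{-1}s_{k+1}(g)$ preserves every simplex of $M_k(g)$, so it is homotopic to the identity. Hence $s_{k+1}(g)\in g$. ∎

### 3.3. Passing to the limit

By properties 2 and 3, $M_{k+1}(g)$ subdivides $M_k(g)$. Hence $s_j(g)\sigma=s_k(g)\sigma$ for all $j\ge k$ and all $\sigma\in M_k(g)$. By property 4, for each fixed $g$ both $(s_k(g))_k$ and $(s_k(g)^{-1})_k$ are uniformly Cauchy. So $s_k(g)$ converges to a homeomorphism $s_\infty(g)\in g$, and
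$$s_\infty(g)M_k(g)=K_k(g)\qquad\text{for all }k.$$

*The map $s_\infty$ satisfies (b).* Given $\varepsilon$, choose $k$ so that all $M_k(g)$ have mesh at most $\varepsilon$. Let $n_k=\max_g\#K_k(g)$. For each $g\in F$, a lift of $s_\infty(g)^{-1}$ carries each tile of $\bigvee_{g'\in F}K_k(g')$ into a lifted triangle of $M_k(g)$. These tiles are therefore admissible sets, and Lemmas 4 and 5 give
$$\hat r(s_\infty(F),\varepsilon)\le Cn_k^2\sum_{g,g'\in F}e^{|g^{-1}g'|}\le Cn_k^2(\#F)^2e^{\operatorname{diam}F}.$$

*The map $s_\infty$ satisfies (a).* Given $R$ and $\varepsilon$, choose $k\ge R$ so that all $M_k(g)$ have mesh at most $\varepsilon/2$. By property 1 there is $\delta>0$ such that, in every $M_{k+1}(g)$, disjoint closed simplices are more than $\delta$ apart.

Let $d(y,z)\le\delta$ and $|g^{-1}g'|\le R$. Then $y,z$ lie in intersecting simplices of $M_{k+1}(g)$. So $s_\infty(g)y$ and $s_\infty(g)z$ lie in intersecting simplices of $K_{k+1}(g)$, and hence of $K_k(g')$, by property 2. Their images under $s_\infty(g')^{-1}$ lie in intersecting simplices of $M_k(g')$, and so are at most $\varepsilon$ apart.

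Thus the family in (a) is equicontinuous. It is closed under inversion, so by the Arzelà–Ascoli theorem it is relatively compact in $\mathrm{Homeo}$.

*Smoothing.* Diffeomorphisms are dense in $\mathrm{Homeo}$ [Mu]. Enumerate $G$, and choose diffeomorphisms $s(g)\in g$ so that $e_g=s(g)^{-1}s_\infty(g)$ tends to the identity along the enumeration. Then the $e_g$ lie in a compact set. Property (a) persists, because
$$s(g)^{-1}s(g')=e_g\,s_\infty(g)^{-1}s_\infty(g')\,e_{g'}^{-1}.$$
Also $s(g)^{-1}=e_g\,s_\infty(g)^{-1}$, and the lifts of the $e_g$ are uniformly equicontinuous. So $\hat r(s(F),\varepsilon)\le\hat r(s_\infty(F),\varepsilon')$ for some $\varepsilon'>0$ depending only on $\varepsilon$, and (b) persists.

Finally, replace $s(g)$ by $s(1)^{-1}s(g)$. By Lemma 2(i), this affects neither property. Theorem A is proved. ∎

Taking $F=\{g,g'\}$ and $\varepsilon=1$ gives
$$\log m\bigl(s(g)^{-1}s(g')\bigr)\le|g^{-1}g'|+C. \tag{5}$$

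## 4. Proof of Theorem B

(a) By (4), every realization has $\hat h(w)\ge\Delta(\omega)$. For $w=s(\omega)$, Theorem A(b) gives
$$\hat r(W_n,\varepsilon)\le C_\varepsilon(n+1)^2e^{\Delta_n}. \tag{6}$$
Hence $\hat h(s(\omega))\le\Delta(\omega)$.

(b) Assume (2), and let $w=s(\omega)$. If $f_i\notin\mathcal K_R$, then $|g_i|>R$. For large $R$, (5) then gives $1+\log m(f_i)\le2|g_i|$. So (2) implies that $w$ is tame.

Conversely, let $w$ be a tame realization, and let $\mathcal K$ satisfy (1). The set $\mathcal K$ meets only finitely many mapping classes. So for large $R$, $|g_i|>R$ implies $f_i\notin\mathcal K$. Also $|g_i|\le C(1+\log m(f_i))$ by Lemma 2(iii). The limit in (2) is thus at most $C\eta$, for every $\eta>0$.

The formula for the minimum follows from (a) and Lemma 3.

(c) All increments of $w=s(\omega)$ lie in one compact set $\mathcal K=\mathcal K_R$. If $\mathcal A$ has mesh at most $\delta_{\mathcal K}$, then Lemma 3 and (4) give
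$$N_n(w,\mathcal A)\ge r(W_n,\delta_{\mathcal K})\ge\hat r(W_n,\delta_{\mathcal K})\ge c\,e^{\Delta_n}.$$
The upper bound is (6), with $\varepsilon$ less than a Lebesgue number of $\mathcal A$. ∎

## 5. Proof of Theorem C

### Part (a)

Condition (2) holds almost surely by Birkhoff's theorem. By Theorem B, it remains to show that $\Delta_n/n\to L$. The lower bound is clear, since $\Delta_n\ge|\omega_n|$.

Fix $k\ge1$ and $0\le i<j\le n$. Apply the triangle inequality along the times in $[i,j]$ that lie in one residue class modulo $k$, and average over the $k$ classes. Taking the maximum over $i,j$ gives
$$\Delta_n\le\frac1k\sum_{l<n}|\omega_k(\theta^lx)|+2k\max_{l<n}|\xi(\theta^lx)|.$$
The last term is almost surely $o(n)$, because $|\xi|$ is integrable. So $\limsup\Delta_n/n\le\mathbb E|\omega_k|/k$ for every $k$, and $\Delta_n/n\to L$.

The realizations given by an integrable lift are almost surely tame, so $h(f)\ge L$.

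### Part (b)

Let $Z$ be the set of maps $z:G\to\mathrm{Homeo}$ such that:

- $z(1)=\mathrm{id}$, and $z(g)\in g$ for all $g$;
- $z(g)^{-1}z(g')\in\mathcal K_{|g^{-1}g'|}$ for all $g,g'$;
- $z$ satisfies Theorem A(b), with the same constants $C_\varepsilon$ as $s$.

Then $s\in Z$. By Lemma 2(iv), $Z$ is a closed subset of $\prod_g\mathcal K_{|g|}$, so it is compact and metrizable. By Lemma 2(i), the formula
$$(z\cdot a)(g)=z(a)^{-1}z(ag)$$
defines a right action of $G$ on $Z$ by homeomorphisms.

Consider the skew product $\Theta(x,z)=(\theta x,\,z\cdot\xi(x))$ on $\Omega\times Z$. A skew product with continuous fibre maps on a compact metric space has an invariant probability measure with marginal $\mathbb P$ [Ar, §1.5]. Since $\mathbb P$ is ergodic, almost every ergodic component of this measure also has marginal $\mathbb P$. Fix such a component.

Put $f(x,z)=z(\xi(x))$. Every $z\in Z$ satisfies (5), so $f$ is an integrable lift. The products telescope:
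$$f(x,z)\,f(\Theta(x,z))\cdots f(\Theta^{n-1}(x,z))=z(\omega_n(x)).$$
So these realizations satisfy (6), and $h(f)\le\lim\Delta_n/n=L$. Part (a) gives equality.

### Part (c)

Here $(\Omega,\mathbb P)=(G^{\mathbb Z},\mu^{\mathbb Z})$, and the support of $\mu$ generates a non-elementary subgroup. Like Masai, we use the affine maps along the limiting geodesic. We conjugate them to obtain an integrable lift.

**The affine cocycle.** Apply [KM, Theorem 2.2.4] to $\mu$ and to its reflection. It says that $\omega_nX$ almost surely converges, as $n\to\pm\infty$, to uniquely ergodic projective foliations, and that their laws are non-atomic. The two limits are independent, hence almost surely distinct. So they determine an oriented Teichmüller geodesic $\Gamma(x)$, and $\Gamma(\theta^nx)=\omega_n(x)^{-1}\Gamma(x)$; see [GM] and [Ma, §3.2].

Choose $Y(x)\in\Gamma(x)$ measurably. Take the unit-area quadratic differential tangent to $\Gamma(x)$ at $Y(x)$, and pull it back to $S$ by the Teichmüller map from $X$. This gives a singular flat structure $q_x$ on $S$. Let $\tau_n(x)$ be the signed distance along $\Gamma(x)$ from $Y(x)$ to $\omega_n(x)Y(\theta^nx)$.

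By Teichmüller's theorems there is a unique $a_n(x)\in\omega_n(x)$ such that
$$a_n(x)^{-1}:(S,q_x)\to(S,q_{\theta^nx})$$
is affine with derivative $\pm\operatorname{diag}(e^{\tau_n},e^{-\tau_n})$. By uniqueness, $a_{n+k}(x)=a_n(x)a_k(\theta^nx)$.

Let $\tau^-\le0\le\tau^+$ and $\delta>0$. Triangulate $(S,q_x)$ by Euclidean triangles, and cut each triangle by a grid of rectangles of width $\frac12\delta e^{-\tau^+}$ and height $\frac12\delta e^{\tau^-}$. This proves the following statement, with $C(x,\delta)$ finite and measurable in $x$.

> (∗) The surface is covered by at most $C(x,\delta)e^{\tau^+-\tau^-}$ convex Euclidean polygons. Whenever $\tau^-\le\tau_n(x)\le\tau^+$, their images under $a_n(x)^{-1}$ have $q_{\theta^nx}$-diameter at most $\delta$, also after lifting to the universal cover.

**An integrable conjugate.** By countable exhaustion, there are $\delta_0,R>0$ and a set $B$ of positive measure such that, for $y\in B$:

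- $d_{\mathcal T}(X,Y(y))\le R$ and $C(y,\delta_0)\le R$;
- subsets of $\mathbb H$ of $q_y$-diameter at most $\delta_0$ have hyperbolic diameter at most $1$.

If $y$ and $\theta^ny$ lie in $B$, then (∗) gives
$$m(a_n(y))\le Re^{|\tau_n(y)|}\le Re^{|\omega_n(y)|+2R}. \tag{7}$$

For almost every $x$, let $k\ge0$ be least with $y=\theta^{-k}x\in B$. Put
$$\phi(x)=a_k(y)^{-1}s(\omega_k(y)),\qquad f(x)=\phi(x)^{-1}a_1(x)\phi(\theta x).$$
Each $\phi(x)$ is isotopic to the identity, so $f(x)\in\xi(x)$. Also $\phi=\mathrm{id}$ on $B$, and
$$w_n(x)=\phi(x)^{-1}a_n(x)\phi(\theta^nx).$$

Let $y\in B$ have first return time $T$. Then $w_i(y)=s(\omega_i(y))$ for $i<T$, and $w_T(y)=a_T(y)$. We bound the first $T-1$ increments by (5). We bound the last, which is $s(\omega_{T-1}(y))^{-1}a_T(y)$, by (5), (7) and Lemma 2(ii). This gives
$$\sum_{i<T}\log m(f(\theta^iy))\le\sum_{i<T}\bigl(C+3|\xi(\theta^iy)|\bigr).$$
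Integrating over $B$ and using Kac's formula, we get $\mathbb E\log m(f)\le C+3\mathbb E|\xi|<\infty$.

**Its entropy.** Fix a finite open cover $\mathcal A$ and $\eta>0$. Choose $\delta,R'>0$ and a set $B'$ with $\mathbb P(B')>1-\eta$ such that, for $y\in B'$:

- $d_{\mathcal T}(X,Y(y))\le R'$;
- every subset of $S$ of $q_y$-diameter at most $\delta$ lies in a member of $\phi(y)\mathcal A$.

The number $N_n(w(x),\mathcal A)$ is the least size of a subcover of $\bigvee_{i\le n}a_i(x)\phi(\theta^ix)\mathcal A$. Call $i$ *good* if $\theta^ix\in B'$. The numbers $\tau_i(x)$ for good $i\le n$, together with $0$, lie in an interval of length at most
$$\Delta_n+2R'+d_{\mathcal T}(X,Y(x)).$$
By (∗), the join over the good times has a subcover of size at most $C'e^{\Delta_n}$, with $C'$ independent of $n$. Each remaining time multiplies the size by at most $\#\mathcal A$. By Birkhoff's theorem, almost surely
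$$\limsup_n\frac1n\log N_n(w(x),\mathcal A)\le L+\eta\log\#\mathcal A.$$
Let $\eta\to0$ along a sequence, and then let $\mathcal A$ run through a sequence of covers with mesh tending to $0$. We obtain $h(f)\le L$, and part (a) gives equality. ∎

## 6. Proof of Proposition 1

Let $\alpha,\beta$ be a filling pair of simple closed geodesics. Let $\alpha^t,\beta^t$ be their equidistant curves at small signed distance $t$. For small $t$, the complement of $\alpha^t\cup\beta^t$ is a finite union of open discs.

Choose pairwise disjoint nonempty open intervals $J_n$ of such parameters, for $n\ge1$, and put
$$U_n=\bigcup_{t\in J_n}(\alpha^t\cup\beta^t).$$
A point of $S$ lies on at most one $\alpha^t$ and at most one $\beta^t$. So it belongs to at most two of the open sets $U_n$.

The compact set $S\setminus U_n$ is contained in finitely many disjoint smooth closed discs. A smooth ambient isotopy can therefore move it into any nonempty open set. Fix $p\in S$ and diffeomorphisms $v_n\in\omega_n$. For $n\ge1$, choose a diffeomorphism $\psi_n$ isotopic to the identity with $\psi_n(S\setminus U_n)\subset v_nB(p,1/n)$. Put $w_0=v_0$ and $w_n=\psi_n^{-1}v_n$. Then $w_n\in\omega_n$ and
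$$S\setminus U_n\subset w_nB(p,1/n).$$

Let $\mathcal A$ be a finite open cover. Choose $A_0\in\mathcal A$ and $n_0$ with $B(p,1/n_0)\subset A_0$. Every point of $S$ lies in $w_iA_0$ for all but at most two indices $i\ge n_0$. Hence
$$N_n(w,\mathcal A)\le(\#\mathcal A)^{n_0}\,(1+n\,\#\mathcal A)^2,$$
and $h(w)=0$. ∎
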